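\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autbr}{\operatorname{Aut}^{\mathrm{br}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Alt}{\mathrm{Alt}_5}
\newcommand{\br}[2]{\langle #1|#2\rangle}

\title{Subfactors of index $3+\sqrt5$ from conformal field theory}
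\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the double of every finite depth subfactor of index $3+\sqrt5$ is the representation category of a completely rational conformal net. Up to duality there are seven such subfactors, and Xu realized the $3^{\Z_2\times\Z_2}$ subfactor in 2016. The four cases that remained are the third fish of Bisch--Haagerup, $3^{\Z_4}$, $2D2$ and $4442$. We obtain the first three by intersecting two conformal inclusions in the $E_8$ net. For the last we construct a net of central charge $12$ on which all symmetries of the simple current extension of $SU(5)_5$ act as automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

The representations of a completely rational conformal net form a unitary modular tensor category (cf.\ \cite{KLM}). So does the double of a finite depth subfactor, that is, the Drinfeld center of its even part. We call a modular category \emph{realized} if it is braided equivalent to $\Rep(\A)$ for a completely rational net $\A$. The reconstruction program asks whether all doubles are realized, and subfactors of small index are its natural test cases.

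Bischoff \cite{Bi1} gave a positive answer for index less than $4$, and Evans and Gannon \cite{EG} for twisted doubles of finite groups. In 2026 the double of the Haagerup subfactor was realized at central charge $8$ by Huang \cite{Hu}, Jiao and Riesen. See \cite{DJX} for a comparison of the three constructions, and \cite{ER} for Haagerup--Izumi categories.

At index $3+\sqrt5$ there are seven finite depth subfactors up to duality (cf.\ \cite{AMP}): three fish of Bisch--Haagerup, and $3^{\Z_2\times\Z_2}$, $3^{\Z_4}$, $2D2$, $4442$. The first two fish come from standard loop group models. Xu \cite{X} realized the double of $3^{\Z_2\times\Z_2}$ by the net $\A_1\otimes\A_{Spin(24)_1}$, where $\A_1$ is the simple current extension of $SU(5)_5$. He pointed out that this net lacks the $\Z_3$ symmetry needed for $4442$. He also showed that $\Rep(\A_1)$ has at least $60$ symmetries, and asked about the corresponding equivariantizations. The symmetry groups were then computed by Grossman \cite{Gr} and Edie-Michell \cite{EM}. To our knowledge none of the other four subfactors has been realized before. Our main result, Th.~\ref{main}, settles all of them:
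\begin{quote}
\emph{The double of every finite depth subfactor of index $3+\sqrt5$ is realized by a completely rational conformal net.}
\end{quote}

In Section \ref{sec:E8} we place the conformal inclusions $(G_2)_1\times(F_4)_1$ and $Spin(16)_1$ in $(E_8)_1$ so that their intersection has finite index. The results of Liu \cite{Liu} and Izumi, Morrison and Penneys \cite{IMP} then identify its representation category, and this gives the third fish, $3^{\Z_4}$ and $2D2$. To prove that the index is finite we write the conformal vector as a positive combination of conformal vectors of smaller theories. This method is due to Huang \cite{Hu} and Dong, Jiao and Xu \cite{DJX}, and we combine it with a theorem of Jones and Xu \cite{JX}. The required identity comes from an explicit $3\times3\times3$ tensor and is checked by hand.

In Section \ref{sec:24} we construct a net $\A_2$ with $\Rep(\A_2)\simeq\Rep(\A_1)$ on which the full symmetry group $\Alt$ of this category acts. This gives $4442$, and it shows that every gauging of $\Rep(\A_1)$ is realized. The automorphisms come from isomorphisms between different holomorphic extensions of one net, an idea familiar from \cite{FLM,Sh}. Section \ref{sec:basics} contains the background, and Section \ref{sec:all} completes the proof.

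\section{Basics of conformal nets and their extensions}\label{sec:basics}

\subsection{Nets and vertex algebras}
Nets are local, irreducible and diffeomorphism covariant, with finite dimensional eigenspaces of $L_0$. Automorphisms fix the vacuum. A completely rational net is \emph{holomorphic} if its only sector is the vacuum. Finite index subnets and extensions of completely rational nets are completely rational (cf.\ \cite{KLM,Lo}). The representations of an extension are the local modules over its Q-system (cf.\ \cite{BKL}). We write $\Autbr(\mathcal M)$ for the group of braided autoequivalences of $\mathcal M$ up to isomorphism. Braided equivalences of unitary categories can be taken unitary (cf.\ \cite{Re}).

The finite energy vectors of a net form a unitary vertex operator algebra (VOA) $V=\bigoplus_nV_n$ whose smeared fields generate the net \cite[Th.~A]{HT}. For loop group and lattice nets this is the usual VOA, and the automorphisms of the net are the unitary automorphisms of $V$ (cf.\ \cite{CKLW}). We need the general case only in Section \ref{sec:glue}. The space $V_1$ is the complexification of a compact Lie algebra, and $a\mapsto a^*$ denotes its adjoint operation. A semisimple $*$-subalgebra of $V_1$ generates a loop group net. Inner products are antilinear in the first variable.

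\subsection{Subnets of holomorphic nets}
The following is obtained by applying \cite[Section 4]{DMNO} to the Q-system of the inclusion, which is a Lagrangian algebra (cf.\ \cite{Bi2}). For the last assertion see also \cite{Os}.

\begin{proposition}\label{galois}
Let $\B$ be holomorphic and let $\U\subset\B$ have finite index. There are a unitary fusion category $\F$ and an order reversing bijection $\N\mapsto\F_\N$ from the intermediate nets $\U\subset\N\subset\B$ to the fusion subcategories of $\F$, such that
\[
\Rep(\N)\simeq Z(\F_\N),\qquad \dim\F_\N=[\B:\N].
\]
The commutant of $\N$ on the vacuum Hilbert space of $\B$ is isomorphic to the complexified fusion ring of $\F_\N$.
\end{proposition}

The \emph{coset} of a subnet $\A\subset\B$ is $\widetilde\A(I)=\A(I)'\cap\B(I)$. The subnet is \emph{cofinite} if $\A\otimes\widetilde\A\subset\B$ has finite index, and \emph{normal} if it is the coset of its coset. For the next statement see \cite{LR,BKL,Bi1} and \cite[Section 2]{X}.

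\begin{proposition}\label{mirror}
Let $\B$ be holomorphic and let $\A\subset\B$ be completely rational, cofinite and normal. Then $\widetilde\A$ is completely rational, and $\B$ is the Longo--Rehren extension of $\A\otimes\widetilde\A$ defined by a braid reversing equivalence $F:\Rep(\A)\to\Rep(\widetilde\A)$. Its spectrum is $\bigoplus_x x\otimes\dot x$, where $x$ runs over the sectors of $\A$ and $\dot x=\overline{F(x)}$. Conversely, every braid reversing equivalence defines in this way a holomorphic extension, which depends only on the isomorphism class of the equivalence.
\end{proposition}

\subsection{Orbifolds}
Let $G$ be a finite group. A \emph{$G$-gauging} of a modular category $\mathcal M$ is the equivariantization of a faithfully graded braided $G$-crossed extension of $\mathcal M$. Such an extension induces a homomorphism $G\to\Autbr(\mathcal M)$. The next lemma collects known results.

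\begin{lemma}\label{gauge}
Let $\A$ be completely rational, and let $\mathrm{Inv}$ be its group of invertible sectors. Suppose that $c:G\to\Autbr(\Rep(\A))$ lifts to a homomorphism $G\to\Aut(\A)$, and that $H^2(G,\mathrm{Inv})=0$. Then every $G$-gauging of $\Rep(\A)$ which induces $c$ is realized.
\end{lemma}
\begin{proof}
By \cite[Th.~3]{EG}, every twisted double of $G$ is realized. Extending by $\Rep(G)$, we get for each $\omega\in H^3(G,U(1))$ a holomorphic net $\B_\omega$ with a faithful action of $G$ whose twisted representations form $\mathrm{Vec}_G^\omega$. After tensoring $\A$ with the net for trivial $\omega$, we may assume that $G$ acts faithfully on $\A$.

By \cite{Mu}, the twisted representations of $\A$ form a faithfully graded braided $G$-crossed extension of $\Rep(\A)$. It induces $c$, and its equivariantization is $\Rep(\A^G)$. Replacing $\A$ by $\A\otimes\B_\omega$ twists this extension by $\omega$. Since $H^2(G,\mathrm{Inv})=0$, any two extensions inducing $c$ differ by such a twist (cf.\ \cite{ENO1}).
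\end{proof}

\subsection{Intersections of subnets}
The first half of the following proof is a variant of the argument in \cite[Section 4]{Hu} and \cite[Section 3]{DJX}. The second half is the criterion of \cite{JX}, for which we include a short argument.

\begin{lemma}\label{finite}
Let $\N_1,\N_2\subset\B$ be subnets of finite index, with VOAs $N_1,N_2\subset V$. Suppose that $N_1\cap N_2$ contains $C_2$-cofinite unitary subalgebras $W^1,\dots,W^r$, with energy operators $L_0^1,\dots,L_0^r$, such that $L_0\le\sum_kc_kL^k_0$ on $V$ for some $c_k>0$. Then $\N_1\cap\N_2$ has finite index in $\B$.
\end{lemma}
\begin{proof}
Put $U=N_1\cap N_2$. Let $\Omega$, resp.\ $\Omega^k$, be the graded subspace of $V$ killed by all modes of $U$, resp.\ of $W^k$, which lower the energy. Then $\Omega\subset\Omega^k$. The Zhu algebra of $W^k$ is finite dimensional and acts on $\Omega^k$. Hence the self-adjoint operator $L_0^k$ has finite spectrum on $\Omega^k$. The hypothesis now shows that $L_0$ is bounded on $\Omega$, so $\dim\Omega<\infty$.

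The space $\Omega$ generates $V$ as a $U$-module. Otherwise the orthogonal complement of the submodule it generates would be a nonzero graded submodule, whose vectors of lowest energy lie in $\Omega$. The projections $e_1,e_2$ onto $N_1,N_2$ commute with $L_0$ and with the modes of $U$. So the algebra which they generate acts faithfully on $\Omega$, and it is finite dimensional.

Fix an interval $I$. Let $E_1,E_2,E$ be the vacuum preserving conditional expectations of $\B(I)$ onto $\N_1(I)$, $\N_2(I)$ and their intersection. Since $e_1e_2e_1$ has finite spectrum, $E=\lim_n(E_1E_2E_1)^n$ is a real polynomial in $E_1E_2E_1$. Thus $E$ is dominated, in the completely positive order, by a positive combination of finitely many powers of $E_1E_2E_1$. The correspondence of $E$ is therefore contained in a finite sum of products of the correspondences of $E_1$ and $E_2$. These have finite index, and hence so does $E$.
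\end{proof}

\subsection{The subfactors of index $3+\sqrt5$}\label{sec:facts}
Put $\phi=(1+\sqrt5)/2$. We use the following known facts.
\begin{enumerate}
\item[(F1)] Up to duality, the finite depth standard invariants of index $3+\sqrt5$ are the three fish, $3^{\Z_2\times\Z_2}$, $3^{\Z_4}$, $2D2$ and $4442$ \cite[Th.~A]{AMP}.
\item[(F2)] Suppose that a unitary fusion category is generated by an object $\rho$ with $\rho^2=1\oplus\rho$ and an invertible object $\eta$ of order two with trivial associator. Then it is one of three categories $\mathcal{AT}_n$, $n=1,2,3$. In $\mathcal{AT}_n$ the simple objects are alternating words in $\rho$ and $\eta$, and $(\rho\eta)^n\simeq(\eta\rho)^n$. It is Morita equivalent to the even parts of the $n$-th fish \cite{IMP,Liu}.
\item[(F3)] $\mathcal{AT}_3$ is Morita equivalent to the even parts of $3^{\Z_4}$ \cite{IMP}; see also \cite{Gr}.
\item[(F4)] An even part of $2D2$ is a $\Z_2$ de-equivariantization of an even part of $3^{\Z_4}$. The even part of $4442$ is a $\Z_3$ equivariantization of that of $3^{\Z_2\times\Z_2}$ \cite{Iz,GI}.
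\end{enumerate}

\section{Subfactors from two conformal inclusions in $E_8$}\label{sec:E8}

\subsection{The inclusions $(G_2)_1\times(F_4)_1$ and $Spin(16)_1$}
In this section $\B$ is the net of the $E_8$ lattice and $V$ is its VOA. We use the standard subalgebra $\mathfrak e_6\oplus\fsl_3\subset\mathfrak e_8=V_1$ and the grading
\[
\mathfrak e_6=\g_0\oplus\g_1\oplus\g_{-1},\qquad
\g_0=\fsl_3\oplus\fsl_3\oplus\fsl_3,\qquad \g_1=\C^3\otimes\C^3\otimes\C^3 .
\]
Here $\g_{-1}=\{x^*:x\in\g_1\}$. Let $\zeta$ be the automorphism of $V_{E_6}$ which acts on $\g_k$ by $e^{2\pi ik/3}$. Its fixed point algebra $V^0=V_{A_2}^{\otimes3}$ is generated by $\g_0$. Let $V'\cong V_{A_2}$ be the algebra generated by the fourth copy of $\fsl_3$. Their conformal vectors $\omega^0$ and $\omega'$ add up to that of $V$.

We index the basis of $\C^3$ by $0,1,2$ and write $E_{pq}$ for the matrix units. Put
\[
X=E_{01}+E_{10},\qquad Y=i(E_{10}-E_{01}),\qquad Z=E_{00}-E_{11},
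\]
and let $\mathfrak s\subset\g_0$ be the span of
\[
J^1=(Z,Y,X),\qquad J^2=(X,Z,Y),\qquad J^3=(Y,X,Z).
\]
This is a copy of $\fsl_2$ at level $3$, and it is stable under the cyclic shift of the three factors. There is only one conjugacy class of such subalgebras in $\mathfrak e_8$ (cf.\ \cite{Dy}). So $\mathfrak s$ is the short root $\fsl_2$ of $\g_2$ in a subalgebra $\g_2\oplus\mathfrak f_4\subset\mathfrak e_8$. Let $\N\subset\B$ and $N\subset V$ be generated by $\g_2\oplus\mathfrak f_4$. Then $[\B:\N]=1+\phi^2$, and $N^\perp$ is the product of the nonvacuum representations of $(G_2)_1$ and $(F_4)_1$.

Under the conformal inclusion $SU(2)_3\times SU(2)_1\subset(G_2)_1$, the vacuum representation contains the $SU(2)_3$ spins $0$ and $\frac32$, and the other one contains the spins $\frac12$ and $1$. Hence
\begin{equation}\label{spin}
N\text{ is the sum of the affine $\mathfrak s$-submodules of $V$ of spin $0$ and $\tfrac32$.}
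\end{equation}

For the second inclusion put
\[
R=1\oplus R_0,\qquad R_0=\frac1{\sqrt5}\begin{pmatrix}1&2\\2&-1\end{pmatrix},\qquad
\theta_0(a)=-Ra^TR\quad(a\in\fsl_3).
\]
The involution $\theta_0$ acts as $-1$ on the Cartan subalgebra which is diagonal in a real eigenbasis of $R$. Four copies of it form a Cartan subalgebra of $\mathfrak e_8$. Take a unitary automorphism of $\mathfrak e_8$ acting there as $-1$. After correcting it by an element of the maximal torus, we get an automorphism $\theta$ which restricts to $\theta_0$ on each of the four copies of $\fsl_3$. It is a Chevalley involution, so $\B^\theta\cong\A_{Spin(16)_1}$.

The map $x\mapsto\theta(x)^*$ is antilinear on $\g_1$. It intertwines $u\in SU(3)$ with $R\bar uR$ in each factor. By Schur's lemma there is a constant $\kappa\neq0$ with
\begin{equation}\label{schur}
\theta(x)^*=\kappa\,R^{\otimes3}\bar x\qquad(x\in\g_1).
\end{equation}

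Finally put $D=\mathrm{diag}(1,-1,-1)$ and
\[
u_Z(a)=DaD,\qquad u_Y(a)=-a^T,\qquad u_X(a)=-Da^TD .
\]
Each of these automorphisms of $\fsl_3$ commutes with $\theta_0$. It fixes the matrix in its subscript and changes the sign of the other two. The automorphisms
\[
1,\qquad\gamma_1=(u_Z,u_Y,u_X),\qquad\gamma_2=(u_X,u_Z,u_Y),\qquad\gamma_3=(u_Y,u_X,u_Z)
\]
of $\g_0$ form a group $\Gamma\cong\Z_2\times\Z_2$, which acts unitarily on $V^0$. It normalizes $\mathfrak s$ and commutes with $\theta$. By \eqref{spin},
\begin{equation}\label{stable}
\Gamma\text{ preserves }N\cap\theta N\cap V^0 .
\end{equation}
We do not need $\Gamma$ to act on $V$.

\subsection{A tensor in $\C^3\otimes\C^3\otimes\C^3$}
Put
\[
\alpha=\phi+i\phi^{-1},\qquad \beta=2+2i-\bar\alpha=\phi^{-2}+i\phi^2,\qquad
\delta=-2i\alpha=2(1+i-\beta).
\]
In computations we use $(1-i)\alpha=\sqrt5-i$, $|\alpha|^2=3$, $|\beta|^2=7$ and $\bar\alpha\beta=\sqrt5+4i$. Define $t=(t_{pqr})\in\g_1$ by the vectors $w_{pq}=(t_{pq0},t_{pq1},t_{pq2})$ below:
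\[
\begin{array}{lll}
w_{00}=(\sqrt5,\ \alpha,\ 1-i),& w_{01}=(\alpha,\ -1,\ -1-i),& w_{02}=(1-i,\ -1+i,\ 0),\\[2pt]
w_{10}=(\alpha,\ -1,\ -1+i),& w_{11}=(-1,\ \beta,\ -1-i),& w_{12}=(-1-i,\ -1-i,\ 0),\\[2pt]
w_{20}=(1-i,\ -1-i,\ 0),& w_{21}=(-1+i,\ -1-i,\ 0),& w_{22}=(0,\ 0,\ \delta).
\end{array}
\]
Note that $t_{pqr}=t_{qrp}$.

\begin{lemma}\label{tensor}
The tensor $t$ has the following properties.
\begin{enumerate}
\item[(1)] $t\in N$.
\item[(2)] $R^{\otimes3}t=\bar t$.
\item[(3)] $\langle t,at\rangle=0$ for all $a\in\g_0$.
\item[(4)] $\sum_{\gamma\in\Gamma}\|\gamma(a)t\|^2=\frac43\|a\|^2\|t\|^2$ for all Hermitian $a=(a_1,a_2,a_3)\in\g_0$, where $\|a\|^2=\sum_k\tr a_k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $t$ has energy one and is orthogonal to $\mathfrak s$, it is killed by the positive modes of $\mathfrak s$. By \eqref{spin} it suffices to show that only the spins $0$ and $\frac32$ occur in $t$ under the zero modes. Split each $\C^3$ as $\C^2\oplus\C$. The component $t_{222}$ has spin $0$, and $t_{p22}=0$ for $p\le1$. Next,
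\[
(t_{pq2})_{p,q\le1}=(1-i)M,\qquad M=\begin{pmatrix}1&-i\\-1&-i\end{pmatrix},
\]
and $ZM+MY^T=XM+MZ^T=YM+MX^T=0$. So this component has spin $0$, and so do its cyclic shifts.

The remaining component lies in $(\C^2)^{\otimes3}$. It has spin $\frac32$ if it is orthogonal to the singlet in each pair of factors. By cyclic symmetry this means $t_{00r}+it_{01r}-t_{10r}+it_{11r}=0$ for $r=0,1$. These equations read $\sqrt5-(1-i)\alpha-i=0$ and $\alpha+1-i+i\beta=0$, and both hold.

(2) We sort the entries by the number of indices equal to $0$. The entry $t_{000}$ is real. For two such indices, $R_0$ maps $(\alpha,1-i)$ to $(\bar\alpha,1+i)$. For one such index,
\[
(t_{0qr})_{q,r\ge1}=-\begin{pmatrix}1&1\\1&0\end{pmatrix}-i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The first matrix commutes with $R_0$ and the second anticommutes with it. The remaining entries form a symmetric tensor, and $R_0^{\otimes3}$ acts on $(t_{111},t_{112},t_{122},t_{222})$ by
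\[
\frac1{5\sqrt5}\begin{pmatrix}1&6&12&8\\2&7&4&-4\\4&4&-7&2\\8&-12&6&-1\end{pmatrix}
\begin{pmatrix}\beta\\-1-i\\0\\\delta\end{pmatrix}
=\frac1{\sqrt5}\begin{pmatrix}2+2i-3\beta\\2\beta-3-3i\\0\\2\beta+2+2i\end{pmatrix}
=\begin{pmatrix}\bar\beta\\-1+i\\0\\\bar\delta\end{pmatrix}.
\]

(3) Write $\br{pq}{p'q'}=\langle w_{pq},w_{p'q'}\rangle$. The numbers $\br{pq}{pq}$ form the rows $(10,6,4)$, $(6,10,4)$ and $(4,4,12)$. Moreover
\begin{equation}\label{offdiag}
\begin{aligned}
\br{00}{10}&=-\br{01}{11}=2i, & \br{02}{12}&=0,\\
\br{00}{20}&=-\br{01}{21}=-(1+\sqrt5)i, & \br{02}{22}&=0,\\
\br{10}{20}&=-\br{11}{21}=2+(1-\sqrt5)i,\qquad & \br{12}{22}&=0 .
\end{aligned}
\end{equation}
Hence $\sum_q\br{pq}{p'q}$ is $20$ for $p=p'$ and $0$ otherwise. So $\|t\|^2=60$, and for every $3\times3$ matrix $b$,
\begin{equation}\label{onesite}
\langle t,(b\otimes1\otimes1)t\rangle=\tfrac13\tr(b)\,\|t\|^2 .
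\end{equation}
The same holds in the other two factors by cyclic symmetry. This proves (3).

(4) Expand $\|\gamma(a)t\|^2$. By \eqref{onesite}, the terms involving a single factor contribute $\frac43\|a\|^2\|t\|^2$ to the sum over $\Gamma$. We must show that the terms involving two factors cancel. The cyclic shift normalizes $\Gamma$, so it suffices to treat the first two factors. We thus have to show that
\[
Q(b,b')=\langle t,(b\otimes b'\otimes1)t\rangle=\sum b_{pp'}b'_{qq'}\br{pq}{p'q'}
\]
vanishes on the $\Gamma$-invariant tensors.

The traceless Hermitian matrices are the direct sum of the following four spaces.
\begin{itemize}
\item $\m_Z$ consists of the real symmetric ones which commute with $D$.
\item $\m_X$ is spanned by $E_{0p}+E_{p0}$ for $p=1,2$.
\item $\m_Y$ is spanned by $i(E_{0p}-E_{p0})$ for $p=1,2$.
\item $\m_0$ is spanned by $i(E_{12}-E_{21})$.
\end{itemize}
The automorphism $u_Z$ fixes $\m_0\oplus\m_Z$ and changes the sign of $\m_X\oplus\m_Y$, and likewise for $u_X$ and $u_Y$. So the invariant tensors are spanned by $\m_Z\otimes\m_Y$, $\m_X\otimes\m_Z$, $\m_Y\otimes\m_X$ and $\m_0\otimes\m_0$.

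The values of $Q$ on $\m_Z\otimes\m_Y$ are combinations of the imaginary parts of
\begin{align*}
\br{00}{01}&=2, & \br{00}{02}&=\sqrt5-1,\\
\br{10}{11}&=-2, & \br{10}{12}&=1-\sqrt5,\\
\br{20}{21}&=0, & \br{20}{22}&=0,\\
\br{10}{21}+\br{20}{11}&=-4, & \br{10}{22}+\br{20}{12}&=2-2\sqrt5 .
\end{align*}
The values on $\m_X\otimes\m_Z$ are combinations of the real parts of the numbers in the first two lines of \eqref{offdiag} and of
\[
\br{01}{12}+\br{02}{11}=-4i,\qquad \br{01}{22}+\br{02}{21}=(2+2\sqrt5)i .
\]
The values on $\m_Y\otimes\m_X$ are combinations of the imaginary parts of
\begin{align*}
\br{00}{11}+\br{01}{10}&=4, & \br{00}{12}+\br{02}{10}&=2-2\sqrt5,\\
\br{00}{21}+\br{01}{20}&=2-2\sqrt5, & \br{00}{22}+\br{02}{20}&=2+2\sqrt5 .
\end{align*}
The value on $\m_0\otimes\m_0$ is a multiple of the real part of
\[
\br{11}{22}-\br{12}{21}=(2+2\sqrt5)i .
\]
All of these vanish.
\end{proof}

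\subsection{The intersection has finite index}
The bracket $[t,t^*]$ lies in $\g_0$, and it is orthogonal to $\g_0$ by Lemma \ref{tensor}(3). So $T=\C t+\C t^*$ is an abelian $*$-subalgebra of $\mathfrak e_6$. It is stable under $\zeta$. It lies in $N$ by Lemma \ref{tensor}(1), and it is stable under $\theta$ by Lemma \ref{tensor}(2) and \eqref{schur}. Let $\omega_T$ be the conformal vector of the Heisenberg algebra generated by $T$. It is fixed by $\zeta$, so $\omega_T\in V^0$.

\begin{lemma}\label{sum}
$\sum_{\gamma\in\Gamma}\gamma(\omega_T)=\frac43\,\omega^0$.
\end{lemma}
\begin{proof}
Let $h^1,h^2$ be an orthonormal Hermitian basis of $T$. The zero mode of $\omega_T$ is
\[
L_0^T=\sum_{k=1,2}\Big(\tfrac12(h^k_{(0)})^2+\sum_{n>0}h^k_{(-n)}h^k_{(n)}\Big).
\]
Since $\g_0\perp T$, for Hermitian $a\in\g_0$ we get
\[
\langle a,L_0^Ta\rangle=\tfrac12\sum_k\|[h^k,a]\|^2=\|at\|^2/\|t\|^2 .
\]
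The operator $L_0^T$ preserves the Hermitian part of $\g_0$ and is symmetric on it. Put $x=\sum_\gamma\gamma(\omega_T)-\frac43\omega^0\in V^0_2$. By Lemma \ref{tensor}(4), the zero mode $x_{(1)}$ vanishes on $\g_0$. By skew symmetry, $a_{(1)}x=x_{(1)}a=0$ for all $a\in\g_0$. So $x$ is orthogonal to all $a_{(-1)}b$ with $a,b\in\g_0$. These vectors span $V_2^0$, because $\g_0$ is semisimple and generates $V^0$. Hence $x=0$.
\end{proof}

Let $\mathbb T$ be the closure, in the compact group $E_8$, of the group generated by the skew-Hermitian part of $T$. This torus is normalized by $\zeta$ and $\theta$, and it lies in the subgroups $E_6$ and $G_2\times F_4$. Let $L$ be its lattice of cocharacters, and let $V_L\subset V$ be the corresponding lattice VOA. Both subgroups are simply connected, so $L$ lies in their coroot lattices. It follows that $V_L\subset V_{E_6}\cap N$. Since $\theta V_L=V_L$,
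\[
W:=V_L^\zeta\subset N\cap\theta N\cap V^0 .
\]
The algebra $W$ is $C_2$-cofinite by \cite{Mi}. By \eqref{stable}, all four algebras $\gamma(W)$ lie in $N\cap\theta N$. So does $V'$, which commutes with $\mathfrak s$ and is stable under $\theta$.

The conformal vector of $W$ is $\omega_T$ plus the Heisenberg conformal vector of the orthogonal complement of $T$ in the complexified Lie algebra of $\mathbb T$. The second summand and its images under $\Gamma$ are Hermitian Virasoro vectors or zero, so their zero modes are nonnegative. Lemma \ref{sum} therefore gives
\[
L_0\le\tfrac34\sum_{\gamma\in\Gamma}L_0^{\gamma(W)}+L_0^{V'}\qquad\text{on }V .
\]
By Lemma \ref{finite}, $\N\cap\theta\N$ has finite index in $\B$. Hence so does
\[
\U:=\N\cap\B^\theta=(\N\cap\theta\N)^\theta .
\]

\subsection{The third fish, $3^{\Z_4}$ and $2D2$}
Apply Prop.~\ref{galois} to $\U\subset\B$. The category $\F_\N$ has dimension $1+\phi^2$, so it is generated by an object $\rho$ with $\rho^2=1\oplus\rho$. The category $\F_{\B^\theta}$ has dimension $2$, so it is generated by an invertible object $\eta$. Its associator is trivial, because the twists of $Spin(16)_1$ are $\pm1$. Since $\U=\N\cap\B^\theta$, the objects $\rho$ and $\eta$ generate $\F$. By (F2), $\F\simeq\mathcal{AT}_n$ for some $n\le3$.

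\begin{lemma}
We have $n=3$.
\end{lemma}
\begin{proof}
Suppose $n\le2$. Then $\rho$ commutes with $\eta\rho\eta$, and these are the only simple objects $x$ with $x^2=1\oplus x$. The category $\F_{\theta\N}$ also has dimension $1+\phi^2$, so it is generated by one of them. Hence $\F_{\N\cap\theta\N}$ has a commutative fusion ring. By Prop.~\ref{galois}, the projection $e$ onto $N$ commutes with the projection $\theta e\theta$ onto $\theta N$.

Put $H=\mathrm{diag}(1,1,-2)$, and let $H_k\in\g_0$ be its copy in the $k$-th factor. By \eqref{spin}, $e$ acts on $\g_0$ as the orthogonal projection onto $\mathfrak s\oplus\mathrm{span}(H_1,H_2,H_3)$. We have $RHR=1-3vv^T$ with $v=(0,2,-1)^T/\sqrt5$. Taking inner products gives
\[
e\theta H_1=-\tfrac25J^1+\tfrac15H_1 .
\]
So the second component of $\theta e\theta H_1$ is $-\frac25RYR$, whose $(0,2)$ entry is not zero. This entry vanishes in each component of each element of $N\cap\g_0$. Thus $H_1\in N$ and $\theta e\theta H_1\notin N$, which is a contradiction.
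\end{proof}

By (F2) and (F3), $\Rep(\U)\simeq Z(\mathcal{AT}_3)$ is the double of the third fish and of $3^{\Z_4}$. By (F4) and \cite[Prop.~2.10]{ENO2}, this category contains a Tannakian subcategory $\Rep(\Z_2)$ whose local modules form the double of $2D2$. That subcategory defines a local simple current extension of $\U$. We have proved:

\begin{theorem}\label{thmE8}
The intersection $\U$ of the subnets $(G_2)_1\times(F_4)_1$ and $Spin(16)_1$ of $(E_8)_1$ defined above is a completely rational net of central charge $8$. Its representation category is the double of the third fish and of the $3^{\Z_4}$ subfactor. A $\Z_2$ simple current extension of $\U$ realizes the double of the $2D2$ subfactor.
\end{theorem}

\section{Subfactors from a holomorphic CFT of central charge $24$}\label{sec:24}

\subsection{The simple current extension of $SU(5)_5$}
Let $\A_0=\A_{SU(5)_5}$ and let $\A_1$ be its $\Z_5$ simple current extension. We label the ten sectors of $\A_1$ as in \cite[Section 3.3]{X}. Each restricts to a simple current orbit of sectors of $\A_0$ on which the center of $SU(5)$ acts trivially. The table gives the lowest energy $h$, and the $SU(5)$-module at that energy when $h\le1$.
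\[
\begin{array}{c|cccccc}
\text{sector}&1&z_1&z_2&z_3&\ad&b_1,\dots,b_5\\\hline
\text{orbit of}&(0000)&(0021)&(0102)&(0110)&(1001)&(1111)\\
h&0&6/5&1&4/5&1/2&3/2\\
\text{module}&\mathbf 1&&\mathbf{126}\oplus\overline{\mathbf{126}}&\mathbf{75}&\mathbf{24}&
\end{array}
\]
The only currents of $\A_1$ are those of $\fsl_5$, and the only invertible sector is $1$. The automorphisms of $\A_1$ fixing $\A_0$ form a group $\Z_5$, which permutes the $b_i$ cyclically.

By \cite{EM}, $\Autbr(\Rep(\A_1))\cong\Alt$. This group is simple, so it acts faithfully on the sectors. It preserves twists, so it fixes each $z_i$ and permutes the six sectors $\ad,b_1,\dots,b_5$. From \cite[Sections 3.3 and 4.3]{X} we take two more facts. First, $\Rep(\A_1)\simeq\Rep(\A_1)^{\mathrm{rev}}$. Second, the double of $3^{\Z_2\times\Z_2}$ is $\Rep(\A_1\otimes\A_{Spin(24)_1})$.

\subsection{A coset in the net of the Niemeier lattice $A_9^2D_6$}
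From now on $\B$ is the net, and $V$ the VOA, of the Niemeier lattice $\Lambda$ with root system $A_9^2D_6$. Its glue code is generated by $[240]$, $[501]$ and $[053]$ (cf.\ \cite[Ch.~16]{CS}). The identity component of $\Aut(\B)$ is the image of $SU(10)\times SU(10)\times Spin(12)$. The component group is the group of diagram symmetries which preserve the code, and it has order $4$ (cf.\ \cite{CS,DN}).

Call a homomorphism $SU(5)\to SU(10)\times SU(10)$ \emph{admissible} if it satisfies two conditions. One component is $\Lambda^2\C^5$ or its dual, and the other is $\C^5\oplus\C^5$ or its dual. The center of $SU(5)$ acts trivially on $\B$.

\begin{lemma}\label{conj}
The homomorphism $j(u)=(u\oplus u,\Lambda^2u)$ is admissible, and every admissible homomorphism is conjugate to $j$ under $\Aut(\B)$. The centralizer of $j(SU(5))$ in $\Aut(\B)$ is generated by the image $K$ of $SU(2)\times Spin(12)$ and the image $g$ of the central element $(e^{2\pi i/5},1,1)$.
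\end{lemma}
\begin{proof}
The first condition gives eight conjugacy classes. They are distinguished by the image $(e^{2\pi ik/5},e^{2\pi il/5})$ of the central element $e^{2\pi i/5}$, where $(k,l)$ is $(\pm1,\pm2)$ or $(\pm2,\pm1)$. This element acts trivially on the classes $[501]$ and $[053]$. It acts trivially on $[240]$ exactly when $k+2l\equiv0\pmod5$. So there are four admissible classes, given by the nonzero multiples of $(1,2)$ in $\Z_5^2$.

The symmetry of the $D_6$ diagram alone does not preserve the code. Hence the component group acts faithfully on $\Z_5^2$, by signed permutations which preserve the line through $(1,2)$. There are exactly four such signed permutations, and they permute the nonzero vectors of the line simply transitively. This proves the first assertion, and shows that the centralizer lies in the identity component.

Since $SU(5)$ is connected, the centralizer is the image of the centralizer in $SU(10)\times SU(10)\times Spin(12)$. That group is $(SU(2)\times\Z_5)\times\Z_{10}\times Spin(12)$. Its elements of order $5$ in the center act on $\B$ as powers of $g$. The element $-1$ of the second $SU(10)$ acts on $\B$ as a central element of $Spin(12)$.
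\end{proof}

The embedding $j$ has level $2+3=5$, so it gives $\A_0\subset\B$. Let $\A_2$ be the coset, which has central charge $12$. The inclusion is cofinite. Indeed, $SU(5)_2\times SU(2)_5\subset SU(10)_1$ and $SU(5)_3\subset SU(10)_1$ have finite index, and $SU(5)_5\subset SU(5)_2\times SU(5)_3$ is cofinite by \cite{Xcos}. The two copies of $\fsl_{10}$ decompose under $SU(5)$ as $4\cdot\mathbf{24}\oplus3\cdot\mathbf1$ and $\mathbf{24}\oplus\mathbf{75}$. Therefore
\begin{equation}\label{weightone}
V_1=69\cdot\mathbf1\oplus5\cdot\mathbf{24}\oplus\mathbf{75},
\end{equation}
and the currents of $\A_2$ form $\fsl_2\oplus\fso_{12}$, with $\fso_{12}$ at level one.

The coset of $\A_2$ is a local extension of $\A_0$. The image under $j$ of the first fundamental coweight of $SU(5)$ is
\[
\lambda=\big((\tfrac45)^2,(-\tfrac15)^8;\ (\tfrac35)^4,(-\tfrac25)^6;\ 0\big)\in\Lambda .
\]
The vector $e^\lambda$ is the spectral flow of the vacuum by this coweight. So it lies in the coset of $\A_2$, and it generates the simple current $(5000)$ of $\A_0$. Hence the coset of $\A_2$ contains $\A_1$. As a representation of $\A_1$ it is a sum of sectors of integer energy, that is, of copies of $1$ and $z_2$. The sector $z_2$ is excluded by \eqref{weightone}. So the coset of $\A_2$ is $\A_1$.

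Prop.~\ref{mirror} now applies. The net $\A_2$ is completely rational, and $\B$ comes from a braid reversing equivalence $F:\Rep(\A_1)\to\Rep(\A_2)$, with spectrum $\bigoplus_xx\otimes\dot x$. Note also that $g$ multiplies $e^\lambda$ by a nontrivial fifth root of unity. So $g$ generates the group of automorphisms of $\A_1$ fixing $\A_0$. The connected group $K$ acts trivially on $\A_1$.

\begin{lemma}\label{low}
The sector $\dot z_3$ has a one dimensional subspace of energy $\frac15$. Each of the six sectors $\dot{\ad},\dot b_1,\dots,\dot b_5$ has a four dimensional subspace of energy $\frac12$.
\end{lemma}
\begin{proof}
For $\dot z_3$ and $\dot\ad$ this follows from \eqref{weightone}. The automorphism $g$ permutes the five summands $b_i\otimes\dot b_i$ cyclically. So for each $\dot b_i$ the dimension in question equals that of the space of $g$-invariant affine $\fsl_5$ highest weight vectors in $V_2$ of weight $\nu=(2,1,0,-1,-2)$. This is the weight $(1111)$ in orthogonal coordinates.

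Such a vector has $\fsl_5$-energy $\frac32$, so its $\fso_{12}$-energy is at most $\frac12$. The $g$-invariant glue classes are $[000]$, $[501]$, $[053]$ and $[552]$. In the second and third the $\fso_{12}$-energy is at least $\frac34$, and in the fourth the total energy is at least $3$. So we may count in $V_{A_9}\otimes V_{A_9}$.

We first count the copies of the $SU(5)$-module with highest weight $\nu$ at energy $2$. As an $SU(10)$-module,
\[
(V_{A_9})_2\cong\fsl_{10}\oplus\big(\Lambda^2\C^{10}\otimes\overline{\Lambda^2\C^{10}}\big).
\]
In the first factor every weight of this space is a sum of at most two roots of $\fsl_5$, so $\nu$ does not occur. In the second factor $\Lambda^2(\Lambda^2\C^5)$ is irreducible with highest weight $(2,1,1,0,0)$. Its product with its dual has top weight $\nu$, which gives one copy. The product of the two spaces of currents contains $\mathbf{24}\otimes\mathbf{75}$ four times. This also has top weight $\nu$, which gives four more copies.

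It remains to remove the descendants, which are spanned by the $a_{(-1)}b$ with $a\in\fsl_5$ and $b$ a current. The weight $\nu$ can occur there only from $\mathbf{24}\otimes\mathbf{75}$, so at most once. It does occur: if $a$ and $b$ are unit highest weight vectors of $\mathbf{24}$ and $\mathbf{75}$, then $\|a_{(-1)}b\|^2=5-2=3$. The dimension is therefore $5-1=4$.
\end{proof}

\subsection{Changing the gluing}\label{sec:glue}
Let $\sigma\in\Autbr(\Rep(\A_1))$. By Prop.~\ref{mirror}, the equivalence $F\sigma$ defines a holomorphic extension $\B_\sigma$ of $\A_1\otimes\A_2$. It has central charge $24$ and spectrum $\bigoplus_xx\otimes\sigma(x)^{\textstyle\cdot}$.

\begin{proposition}\label{iso}
There is an isomorphism $\B\to\B_\sigma$ which is the identity on $\A_1$.
\end{proposition}
\begin{proof}
Let $\mathfrak l$ be the Lie algebra of currents of $\B_\sigma$. Only the summands $x=1,\ad,z_3$ contribute to it, since a nonvacuum sector of $\A_2$ has no vector of energy zero. By Lemma \ref{low}, $\mathfrak l$ decomposes under $SU(5)$ exactly as in \eqref{weightone}. The centralizer of $\fsl_5$ in $\mathfrak l$ is $\fsl_2\oplus\fso_{12}$, so $\mathfrak l$ is semisimple. The multiplicity spaces of $\mathbf{24}$ and $\mathbf{75}$ are too small to carry a nontrivial action of $\fso_{12}$. Hence $\fso_{12}$ is an ideal.

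Any other simple ideal is either $\fsl_2$ or receives a nonzero projection of $\fsl_5$. In the latter case its dimension is $24p+75q+3r$, with $1\le p\le5$ and $q,r\in\{0,1\}$. Comparing with the dimensions of simple Lie algebras, we find these possibilities:
\[
q=1:\ \ \fsl_{10},\ \fsl_{14},\ \mathfrak{sp}_{18},\ \fso_{19};\qquad\qquad
q=0,\ p\le4:\ \ \fsl_5,\ \fsl_7,\ \fsl_{10}.
\]
The center of $SU(5)$ acts trivially on $\mathfrak l$. So it acts by scalars on the defining representation of each of these ideals. These scalars are trivial for $\fsl_7$, $\fsl_{14}$, $\mathfrak{sp}_{18}$ and $\fso_{19}$. But a nontrivial representation of $PSU(5)$ has dimension at least $24$, so these four cases are impossible.

Thus the ideal containing $\mathbf{75}$ is $\fsl_{10}$, with $SU(5)$ embedded by $\Lambda^2\C^5$ or its dual. This embedding has index $3$, and the total level is $5$, so the ideal has level one. The remaining ideals add up to $4\cdot\mathbf{24}\oplus3\cdot\mathbf1$ and contribute level $2$. This rules out $\fsl_5^{\oplus4}\oplus\fsl_2$. What is left is $\fsl_{10}$ at level one, with $SU(5)$ embedded by $\C^5\oplus\C^5$ or its dual.

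The currents of $\B_\sigma$ therefore generate the net of the root lattice $A_9^2D_6$, which has central charge $24$. So $\B_\sigma$ is a holomorphic extension of this lattice net. All sectors of a lattice net are simple currents (cf.\ \cite{DX}), so $\B_\sigma$ is the net of an even unimodular overlattice. Its root system is $A_9^2D_6$, and by Niemeier's classification it is isomorphic to $\Lambda$.

Under the resulting isomorphism $\B\cong\B_\sigma$, the embedding of $SU(5)$ in $\B_\sigma$ is admissible. By Lemma \ref{conj} we can choose the isomorphism to be the identity on $\A_0$. In both nets the coset of $\A_0$ is $\A_2$ and the coset of $\A_2$ is $\A_1$, so the isomorphism preserves $\A_1$. After composing with a power of $g$, it is the identity on $\A_1$.
\end{proof}

The isomorphism of Prop.~\ref{iso} restricts to an automorphism of $\A_2$. Comparing the two spectra, we see that this automorphism carries $\dot x$ to $\sigma(x)^{\textstyle\cdot}$ for every $x$. Since $\Alt$ acts faithfully on sectors, the natural homomorphism
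\[
\pi:\Aut(\A_2)\longrightarrow\Autbr(\Rep(\A_2))\cong\Alt
\]
is surjective.

\begin{lemma}
The homomorphism $\pi$ has a section.
\end{lemma}
\begin{proof}
An element of $\ker\pi$ preserves the isomorphism class of the Q-system of $\B$. So it extends to an automorphism of $\B$ which is trivial on $\A_1$. By Lemma \ref{conj} this extension lies in $K$. Conversely, elements of $K$ fix every sector $\dot x$. So $\ker\pi$ is the image $\bar K$ of $K$, which is a quotient of $SU(2)\times Spin(12)$ by a central subgroup.

The outer automorphism group of $\fsl_2\oplus\fso_{12}$ has order two, and $\Alt$ is perfect. Hence $\Aut(\A_2)=\bar K\cdot C$, where $C$ is the subgroup fixing all currents. The group $C$ commutes with $\bar K$, and it is a central extension of $\Alt$ by the center of $\bar K$. So the universal central extension $SL(2,5)\to\Alt$ lifts to a homomorphism $s:SL(2,5)\to C$, with $s(-1)$ central in $\bar K$.

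Every central element of $SU(2)\times Spin(12)$ is the image of $-1$ under some homomorphism from $SU(2)$. For $Spin(12)$, use diagonal subgroups of products of commuting root subgroups $SU(2)$, with coroots adding up to $(2,0,0,0,0,0)$ or $(1,1,1,1,1,\pm1)$. Choose $r:SU(2)\to\bar K$ with $r(-1)=s(-1)$, and regard $SL(2,5)$ as a subgroup of $SU(2)$. Then $u\mapsto r(u)s(u)$ is a homomorphism. It is trivial on $-1$, and it induces a section of $\pi$.
\end{proof}

We have $\Rep(\A_2)\simeq\Rep(\A_1)^{\mathrm{rev}}\simeq\Rep(\A_1)$, and this category has no nontrivial invertible objects. Together with Lemma \ref{gauge} this gives:

\begin{theorem}\label{thmA5}
The net $\A_2$ is completely rational of central charge $12$, and $\Rep(\A_2)\simeq\Rep(\A_1)$. It carries an action of $\Alt$ which induces an isomorphism onto $\Autbr(\Rep(\A_2))$. For every finite group $G$, every $G$-gauging of $\Rep(\A_1)$ is realized.
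\end{theorem}

\subsection{The $4442$ subfactor}
The categories $\Rep(\A_{Spin(24)_1})$ and $\Rep(\A_{Spin(8)_1})$ are equivalent. Both are pointed with group $\Z_2\times\Z_2$, and all three nontrivial twists are $-1$. So the double $\mathcal M$ of $3^{\Z_2\times\Z_2}$ is also realized by $\A_2\otimes\A_{Spin(8)_1}$.

The second factor is the pointed part of $\mathcal M$, and the first is its centralizer. Hence every braided autoequivalence preserves both factors, and $\Autbr(\mathcal M)=\Alt\times S_3$. This agrees with the order $360$ found in \cite{Gr}. The whole group acts on the net: $\Alt$ by Th.~\ref{thmA5}, and $S_3$ by the diagram automorphisms of $Spin(8)$.

By (F4) and \cite{GNN}, the double of $4442$ is a $\Z_3$-gauging of $\mathcal M$. Since $H^2(\Z_3,\Z_2\times\Z_2)=0$, Lemma \ref{gauge} applies, and we obtain:

\begin{theorem}\label{thm4442}
The net $\A_2\otimes\A_{Spin(8)_1}$ realizes the double of the $3^{\Z_2\times\Z_2}$ subfactor, and the full group $\Alt\times S_3$ of braided autoequivalences acts on it. The double of the $4442$ subfactor is realized by a $\Z_3$ orbifold of the tensor product of this net with a holomorphic net.
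\end{theorem}

\section{All subfactors of index $3+\sqrt5$}\label{sec:all}

We go through the list (F1). A subfactor and its dual have the same double. The first fish is the tensor product of the $A_3$ and $A_4$ subfactors, and its double is realized by $Spin(16)_1\times(G_2)_1\times(F_4)_1$. The second fish shares an even part with the $A_9$ subfactor (cf.\ \cite[Section 3.1]{X}), so its double is realized by \cite{Bi1}. The subfactor $3^{\Z_2\times\Z_2}$ is treated in \cite{X}. The third fish, $3^{\Z_4}$ and $2D2$ are covered by Th.~\ref{thmE8}, and $4442$ by Th.~\ref{thm4442}. This proves our main result.

\begin{theorem}\label{main}
For every finite depth subfactor of index $3+\sqrt5$ there is a completely rational conformal net whose representation category is braided equivalent to the double of the subfactor.
\end{theorem}

The general reconstruction problem is not settled here. Both of our constructions start from a loop group piece of the category: $(G_2)_1\times(F_4)_1$ in Section \ref{sec:E8}, and $SU(5)_5$ in Section \ref{sec:24}. We know of no such starting point for the Asaeda--Haagerup and extended Haagerup subfactors, and our results say nothing about their doubles.

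\begin{thebibliography}{99}\small
\bibitem{AMP} Afzaly, Morrison and Penneys, The classification of subfactors with index at most $5\frac14$, arXiv:1509.00038.
\bibitem{Bi1} Bischoff, A remark on CFT realization of quantum doubles of subfactors. Case index $<4$, arXiv:1506.02606.
\bibitem{Bi2} Bischoff, Generalized orbifold construction for conformal nets, arXiv:1608.00253.
\bibitem{BKL} Bischoff, Kawahigashi and Longo, Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case, Doc. Math. 20 (2015).
\bibitem{CKLW} Carpi, Kawahigashi, Longo and Weiner, From vertex operator algebras to conformal nets and back, Mem. Amer. Math. Soc. 254 (2018).
\bibitem{CS} Conway and Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem{DMNO} Davydov, M\"uger, Nikshych and Ostrik, The Witt group of non-degenerate braided fusion categories, J. Reine Angew. Math. 677 (2013).
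\bibitem{DJX} Dong, Jiao and Xu, On the Haagerup vertex operator algebras, arXiv:2611.04778.
\bibitem{DN} Dong and Nagatomo, Automorphism groups and twisted modules for lattice vertex operator algebras, Contemp. Math. 248 (1999).
\bibitem{DX} Dong and Xu, Conformal nets associated with lattices and their orbifolds, Adv. Math. 206 (2006).
\bibitem{Dy} Dynkin, Semisimple subalgebras of semisimple Lie algebras, Mat. Sbornik 30 (1952).
\bibitem{EM} Edie-Michell, Type II quantum subgroups of $\fsl_N$. I: Symmetries of local modules, with an appendix by Gannon, arXiv:2102.09065.
\bibitem{ENO1} Etingof, Nikshych and Ostrik, Fusion categories and homotopy theory, Quantum Topol. 1 (2010).
\bibitem{ENO2} Etingof, Nikshych and Ostrik, Weakly group-theoretical and solvable fusion categories, Adv. Math. 226 (2011).
\bibitem{EG} Evans and Gannon, Reconstruction and local extensions for twisted group doubles, and permutation orbifolds, arXiv:1804.11145.
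\bibitem{ER} Evans and Riesen, Vertex operator algebra realizations of untwisted Haagerup--Izumi centers, arXiv:2610.32928.
\bibitem{FLM} Frenkel, Lepowsky and Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.
\bibitem{GNN} Gelaki, Naidu and Nikshych, Centers of graded fusion categories, Algebra Number Theory 3 (2009).
\bibitem{Gr} Grossman, Fusion categories associated to subfactors with index $3+\sqrt5$, arXiv:1612.07185.
\bibitem{GI} Grossman and Izumi, Drinfeld centers of fusion categories arising from generalized Haagerup subfactors, arXiv:1501.07679.
\bibitem{HT} Henriques and Tener, Every conformal net has an associated unitary VOA, arXiv:2507.20735.
\bibitem{Hu} T.-C. Huang, Haagerup conformal field theory at central charge eight, arXiv:2610.14441.
\bibitem{Iz} Izumi, The classification of $3^n$ subfactors and related fusion categories, Quantum Topol. 9 (2018).
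\bibitem{IMP} Izumi, Morrison and Penneys, Fusion categories between $\mathcal C\boxtimes\mathcal D$ and $\mathcal C*\mathcal D$, arXiv:1308.5723; published as Quotients of $A_2*T_2$, Canad. J. Math. 68 (2016).
\bibitem{JX} Jones and Xu, Intersections of finite families of finite index subfactors, Internat. J. Math. 15 (2004).
\bibitem{KLM} Kawahigashi, Longo and M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Comm. Math. Phys. 219 (2001).
\bibitem{Liu} Liu, Composed inclusions of $A_3$ and $A_4$ subfactors, arXiv:1308.5691.
\bibitem{Lo} Longo, Conformal subnets and intermediate subfactors, Comm. Math. Phys. 237 (2003).
\bibitem{LR} Longo and Rehren, Nets of subfactors, Rev. Math. Phys. 7 (1995).
\bibitem{Mi} Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015).
\bibitem{Mu} M\"uger, Conformal orbifold theories and braided crossed $G$-categories, Comm. Math. Phys. 260 (2005).
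\bibitem{Os} Ostrik, Pivotal fusion categories of rank 3, Mosc. Math. J. 15 (2015).
\bibitem{Re} Reutter, Uniqueness of unitary structure for unitarizable fusion categories, Comm. Math. Phys. 397 (2023).
\bibitem{Sh} Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, J. Algebra 280 (2004).
\bibitem{Xcos} Xu, Algebraic coset conformal field theories, Comm. Math. Phys. 211 (2000).
\bibitem{X} Xu, Examples of subfactors from conformal field theory, arXiv:1608.04119.
\end{thebibliography}

\end{document}
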